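\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thmintro}{Theorem}
\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\DM}{\operatorname{DM}}
\newcommand{\DT}{\operatorname{DT}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\iHom}{\underline{\operatorname{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\tr}{\mathsf{T}}

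\begin{document}
\title{Desuspensions of punctured projective lines over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that over every field, $\proj^1-\{0,1,\infty\}$ cannot be joined to $\G_m\vee\G_m$ by a zigzag of maps which become equivalences after suspension. We determine exactly when the motivic cochain algebras of these spaces agree, with coefficients in any subring of $\Q$, and exactly when their pro-$\ell$ fundamental groups agree. The motivic results hold for any number of rational punctures greater than two.
\end{abstract}
\maketitle

\section{Introduction}

A punctured projective line has an intricate fundamental group and a very simple suspension. Let $k$ be a field, and let $S=\{a_1,\dots,a_r,\infty\}$ consist of $r+1\geq 3$ points of $\proj^1(k)$, normalized so that $a_1=0$ and $a_2=1$. Put $X_S=\proj^1_k-S$, and let $W_r$ be the wedge of $r$ copies of $\G_{m,k}$. Homotopy purity \cite{MV} gives an $\A^1$-equivalence $\wp:\Sigma W_r\to\Sigma X_S$. Wickelgren \cite{Wic} proved that when $r=2$ and $k$ is a number field with $\sqrt2\notin k$, the map $\wp$ is not the suspension of a map $W_2\to X_S$. Her obstruction is the Galois action on the class $3$ quotient of the fundamental group, as computed by Anderson, Coleman, Ihara, Kaneko and Yukinari \cite{And,Col,Ih91,IKY}.

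If one only wants to exclude a single map $W_r\to X_S$, there is an easy argument over any field. The curve $X_S$ is $\A^1$-rigid, hence $\A^1$-local \cite{MV}, and every morphism of schemes $\G_m\to X_S$ is constant. This argument does not exclude a third space $Y$ with maps $W_r\to Y\leftarrow X_S$ that suspend to equivalences, and it says nothing about fundamental groups. We treat both of these questions, including over algebraically closed fields, where there is no Galois action.

As in \cite{Wic}, the topology may be either the Nisnevich or the \'etale one, and $\DM(k,\Lambda)$ denotes the corresponding $\infty$-category of motives with coefficients in $\Lambda$. We write $\Sigma$ for the unreduced suspension, which agrees with $S^1\wedge-$ on pointed spaces.

\begin{thmintro}\label{A}
Let $k$ be any field. There is no zigzag of motivic spaces
$$W_r\to Y_1\leftarrow Y_2\to\cdots\leftarrow X_S$$
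in which every map becomes an equivalence after finitely many suspensions. In particular, neither $\wp$ nor $\wp^{-1}$ is a suspension.
\end{thmintro}

Such a zigzag would identify the motivic cochain algebras $C(Y)=\iHom(M(Y),\one)$ of its two ends. Theorem \ref{A} is thus a consequence of the case $\Lambda=\Z$ of the following classification.

\begin{thmintro}\label{B}
Let $k$ be any field and $\Lambda$ any subring of $\Q$. The following are equivalent.
\begin{enumerate}
\item $C(X_S)\simeq C(W_r)$ as associative algebras in $\DM(k,\Lambda)$.
\item $C(X_S)\simeq C(W_r)$ as commutative algebras in $\DM(k,\Lambda)$.
\item $k$ has characteristic $p>0$, $\Lambda$ contains $\Z_{(p)}$, and the $a_i$ are algebraic over $\F_p$.
\end{enumerate}
\end{thmintro}

Algebras are meant here in the homotopy coherent sense of \cite{HA}. This matters: for $r=2$ the motivic cohomology rings of the two spaces are always isomorphic, by the Steinberg relation.

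We also find the exact range of the pro-$\ell$ obstruction. Let $\ell$ be a prime invertible in $k$, let $G_k$ be the absolute Galois group, and let $\chi:G_k\to\Z_\ell^\times$ be the cyclotomic character. Let $\pi$ and $\pi'$ be the geometric pro-$\ell$ fundamental groups of $\proj^1-\{0,1,\infty\}$ and $\G_m\vee\G_m$. Both are free on standard generators $x,y$. Write $[\pi]_j$ for the lower central series.

\begin{thmintro}\label{C}
Let $k$ be any field in which $\ell$ is invertible. The following are equivalent.
\begin{enumerate}
\item Some continuous homomorphism $\pi'\rtimes G_k\to\pi\rtimes G_k$ over $G_k$ induces an isomorphism $(\pi')^{\ab}\to\pi^{\ab}$.
\item Some $G_k$-equivariant isomorphism $\pi'\to\pi$ induces $x\mapsto x$, $y\mapsto y$ on abelianizations.
\item The image of $G_k$ in $\Out(\pi)$ is finite.
\end{enumerate}
If $\chi(G_k)$ is infinite, then \textup{(1)} already fails for $\pi'/[\pi']_{n+1}$ and $\pi/[\pi]_{n+1}$, where $n=\max(3,\ell)$. No smaller $n$ works for all such fields.
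\end{thmintro}

The last part applies, at every $\ell$ invertible in $k$, to all number fields, $p$-adic fields and finite fields. At $\ell=2$ it removes the hypothesis on $\sqrt2$ from \cite[Lemma 4.1]{Wic}.

Section \ref{real} shows that an equivalence of cochain algebras identifies the $n$th truncations of the group rings of $\pi'$ and $\pi$, compatibly with the outer Galois action of a finitely generated subfield \emph{depending on $n$}. We therefore need an obstruction whose level is independent of the field. Section \ref{desusp} obtains one from the denominator of the Bernoulli number $B_{\ell-1}$, or of $B_2$ if $\ell=2$. Section \ref{stable} treats the exceptional case of Theorem \ref{B}.

Several ingredients come from earlier work. That homology equivalences preserve nilpotent quotients goes back to Stallings \cite{Sta}. Motivic cochain algebras and their relation to unipotent fundamental groups are studied by Iwanari \cite{Iwa}. The determinant used in Section \ref{desusp} is a two-sided version of Ihara's power series \cite{Ih86}, whose description by Fox calculus is developed in \cite{KMT}. Using left and right derivatives together is suggested by the double divergence of \cite{AKKN}. Lemma \ref{reflection} is a form of the known reflection formula for Ihara's series \cite{And,Col,IKY}, and we include a direct proof. Over finitely generated fields, the full groups $\pi$ and $\pi'$ can also be distinguished by Frobenius weights, in the manner of Nakamura \cite{Nak}, but this does not by itself bound $n$. Upper bounds for denominators of Frobenius eigenvectors in group rings appear in \cite{Litt}.

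We leave two questions open. In case (3) of Theorem \ref{B}, we do not know whether the equivalence is induced by a zigzag of motivic spaces. We also do not compare our obstruction with James--Hopf invariants, a comparison raised in \cite{Wic}.

\section{\'Etale realization of motivic cochains}\label{real}

\subsection{Motivic cochains}
The motive functor $M$ is symmetric monoidal and preserves colimits. Hence $Y\mapsto C(Y)$ takes values in commutative algebras and sends colimits to limits. In particular, $C(W_r)$ is the fiber product over $\one$ of $r$ copies of $C(\G_m)$.

Put $N=\one(-1)[-1]^{\oplus r}$. The unit, together with the functions $z-a_i$ on $X_S$ or the coordinates $t_i$ on $W_r$, gives equivalences of underlying objects
\begin{equation}\label{split}
C(X_S)\simeq\one\oplus N\simeq C(W_r).
\end{equation}
For $X_S$ this is the Gysin sequence. Both motives are dualizable, so both algebras are compatible with enlarging $k$ or $\Lambda$.

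Let $\DT(k,\Lambda)$ be the smallest full stable subcategory of $\DM(k,\Lambda)$ containing all $\one(j)$. Throughout this section, $F$ ranges over the finitely generated subfields of $k$ containing the $a_i$, and $(\Lambda,E)$ is either $(\Z_{(\ell)},\Z_\ell)$ or $(\Q,\Q_\ell)$. For a scheme $Y$, let $D(Y)$ be the $\infty$-category of constructible complexes with coefficients in $E$. For $E=\Q_\ell$ it is obtained from the integral category by inverting $\ell$. We use two standard facts.

\emph{Continuity.} Motivic cohomology commutes with filtered unions of fields \cite{CD19}. The same holds in the \'etale topology, where the rational part is unchanged and the torsion part is Galois cohomology \cite{CD16}. Thus
$$\DT(k,\Lambda)=\operatorname{colim}_F\DT(F,\Lambda).$$

\emph{Realization.} There are exact symmetric monoidal functors $\DT(F,\Lambda)\to D(\Spec F)$, natural in $F$, which send $\one(j)$ to $E(j)$. For a smooth scheme $f:Y\to\Spec F$ with $M(Y)$ in $\DT(F,\Lambda)$, they send $C(Y)$ to the algebra $f_*E$, naturally in $Y$. See \cite[\S7.2]{CD16}, and \cite[\S3.7]{BRTV} or \cite[\S5]{RS} for the $\infty$-categorical form.

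For sheaf theory, we regard $W_r$ as the union of the $r$ coordinate subtori of $\G_m^r$. Its constant sheaf is the fiber product of the constant sheaves of the components over that of their common point. So $C(W_r)$ also realizes to $f_*E$.

\subsection{Fundamental groups}
Let $\pi_S$ be the geometric pro-$\ell$ fundamental group of $X_S$ at the tangential base point $\overrightarrow{01}$ of \cite[\S15]{Del}. It is free of rank $r$, it has an action of $G_F$, and $\pi_S^{\ab}\cong\Z_\ell(1)^r$. Filling in punctures gives an equivariant surjection $\pi_S\to\pi$. By van Kampen's theorem \cite[IX]{SGA1}, the corresponding group $\pi'_r$ of $W_r$ is free on $x_1,\dots,x_r$, with $g(x_i)=x_i^{\chi(g)}$.

For a free pro-$\ell$ group $\varpi$ on generators $x_1,\dots,x_r$, let $I$ be the augmentation ideal of $\Z_\ell[[\varpi]]$ and put
$$R_n(\varpi)=(\Z_\ell[[\varpi]]/I^{n+1})\otimes_{\Z_\ell}E .$$
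This is the free associative $E$-algebra on the elements $\xi_i=x_i-1$, modulo words of length $n+1$. It is a local ring, and is free over $E$ of rank $1+r+\dots+r^n$. The ideal generated by $I$, again written $I$, is the set of nilpotent elements, so it is preserved by isomorphisms.

Write $c_u(a)=uau^{-1}$. An $E$-algebra homomorphism $\theta$ between two such rings with $G_F$-action is \emph{outer equivariant} if for each $g\in G_F$ there is a unit $u$ of the target with $\theta\circ g=c_u\circ g\circ\theta$.

\subsection{From cochains to group rings}

\begin{pr}\label{bridge}
Suppose $C(X_S)\simeq C(W_r)$ as associative algebras in $\DM(k,\Lambda)$. Then for every $n\geq1$ there are a finitely generated subfield $F\subset k$ and an outer $G_F$-equivariant isomorphism $R_n(\pi')\to R_n(\pi)$.
\end{pr}

\begin{proof}
\emph{Step 1: an equivalence of categories.} For $Y\in\{\Spec k,X_S,W_r\}$, let $\cU(Y_F)$ be the smallest full stable subcategory of $D(Y_F)$ containing all $E(j)$. It is closed under tensor products and duals. Put
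$$\cU_Y=\operatorname{colim}_F\cU(Y_F),\qquad \cT=\cU_{\Spec k}.$$
For either curve $f:Y_F\to\Spec F$ we have $f_*E\simeq E\oplus E(-1)[-1]^{\oplus r}$. By checking on the generators $E(j)$, we see that $f_*$ preserves these subcategories, commutes with enlarging $F$, and satisfies the projection formula. We obtain an adjunction $f^*:\cT\rightleftarrows\cU_Y:f_*$ and an algebra $\cA_Y=f_*E$ in $\cT$.

The functor $f_*$ lifts to an exact $\cT$-linear functor from $\cU_Y$ to right $\cA_Y$-modules in $\cT$. It sends $E(j)$ to the free module $\cA_Y(j)$, and
$$\Map_{\cU_Y}(E(j),P)=\Map_{\cT}(E(j),f_*P)=\Map_{\cA_Y}(\cA_Y(j),f_*P).$$
It is therefore an equivalence onto the stable subcategory generated by the $\cA_Y(j)$. This $\cT$-linear category depends only on the associative algebra $\cA_Y$.

By continuity and realization, the hypothesis gives $\cA_{X_S}\simeq\cA_{W_r}$ as associative algebras in $\cT$. Hence there is an exact $\cT$-linear equivalence
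$$\Phi:\cU_{X_S}\to\cU_{W_r},\qquad \Phi(E)\simeq E.$$
The object $\iHom(P,P')=f_*(P^\vee\otimes P')$ of $\cT$ represents the functor $T\mapsto\Map(f^*T\otimes P,P')$. So $\Phi$ induces isomorphisms
\begin{equation}\label{ihom}
\iHom(P,P')\simeq\iHom(\Phi P,\Phi P')
\end{equation}
compatible with identities and composition. Any finite collection of these isomorphisms and compatibilities is defined over some $F$. For unipotent lisse sheaves $P$ and $P'$, with $P$ free over $E$, the $H^0$ of the geometric stalk of $\iHom(P,P')$ is the Galois module of homomorphisms commuting with the geometric fundamental group.

\emph{Step 2: the universal unipotent sheaf.} Let $P$ be the lisse sheaf on $X_{S,F}$ with stalk $R_n(\pi_S)$, on which $(\gamma,g)\in\pi_S\rtimes G_F$ acts by $a\mapsto\gamma\, g(a)$. Its $I$-adic filtration has quotients $E(j)^{\oplus r^j}$ for $0\leq j\leq n$. Thus $P$ lies in $\cU_{X_S}$.

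After enlarging $F$, the object $Q=\Phi P$ is a successive extension of the same sheaves on $W_{r,F}$. It is therefore a lisse sheaf, free over $E$ of rank $1+\dots+r^n$. Its geometric monodromy is unipotent in $n+1$ steps, so its stalk is an $R_n(\pi'_r)$-module.

Let $\kappa$ be the residue field of $E$. Applying \eqref{ihom} with $P'=\kappa$ gives
$$\Hom_{\pi'_r}(Q,\kappa)\cong\Hom_{\pi_S}(P,\kappa)=\kappa.$$
By Nakayama's lemma, $Q$ is a cyclic $R_n(\pi'_r)$-module. Comparing ranks shows that it is free on one generator $e$.

\emph{Step 3: endomorphisms.} Applying \eqref{ihom} with $P'=P$, and enlarging $F$ again, gives a $G_F$-equivariant isomorphism of $E$-algebras
$$\End_{\pi'_r}(Q)\cong\End_{\pi_S}(P).$$
Right multiplication identifies the right side with $R_n(\pi_S)^{\mathrm{op}}$, with its given Galois action. The maps $\rho_a:be\mapsto bae$ identify the left side with $R_n(\pi'_r)^{\mathrm{op}}$. For $g\in G_F$, write $ge=ue$ with $u$ a unit. Then $g\rho_ag^{-1}$ sends $ue$ to $g(a)ue$, so it equals $\rho_{u^{-1}g(a)u}$. We thus have an outer equivariant isomorphism $R_n(\pi'_r)\to R_n(\pi_S)$.

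\emph{Step 4: reduction to two generators.} Compose with the surjection $R_n(\pi_S)\to R_n(\pi)$. The images of $\xi_1,\dots,\xi_r$ span $I/I^2\cong E^2$. As $E$ is local, two of them form a basis. The corresponding two generators of $\pi'_r$ generate a $G_F$-stable copy of $\pi'$. The resulting map $R_n(\pi')\to R_n(\pi)$ is outer equivariant and surjective, hence bijective by comparing ranks.
\end{proof}

\section{The stable equivalence and products}\label{stable}

The map $\wp$ is the composite of the equivalences
$$\Sigma W_r\simeq\bigvee_{i=1}^r\proj^1\simeq\A^1/X_S\simeq\Sigma X_S,$$
of which the middle one is purity; compare \cite[Proposition 3.1]{Wic}. It need not respect products. For $r\geq3$, cup products already restrict $S$.

\begin{pr}\label{cup}
If $C(X_S)\simeq C(W_r)$ as associative algebras in $\DM(k,\Q)$, then $a_2,\dots,a_r$ are roots of unity.
\end{pr}

\begin{proof}
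We may assume $k$ algebraically closed. The hypothesis gives an isomorphism of rational motivic cohomology rings over $H^{*,*}(k,\Q)$.

In $H^{1,1}(W_r,\Q)$, the classes $\{t_i\}$ span a complement to $k^\times\otimes\Q$. All their products vanish. Indeed, $\{t_i\}\{t_j\}=0$ for $i\neq j$ because $W_r$ is a wedge, and $\{t_i\}^2=0$ by graded commutativity.

So $H^{1,1}(X_S,\Q)=\mathcal{O}(X_S)^\times\otimes\Q$ contains elements $v_i=\{z-a_i\}+\gamma_i$, with $\gamma_i\in k^\times\otimes\Q$, whose products vanish. For $j\geq2$, the residue of $v_jv_1$ at $a_j$ is $\pm(\{a_j\}+\gamma_1)$. Taking $j=2$ gives $\gamma_1=0$. Hence $\{a_j\}=0$ in $k^\times\otimes\Q$ for all $j\geq2$.
\end{proof}

\begin{pr}\label{formal}
If $k$ is a finite field of characteristic $p$, then $C(X_S)\simeq C(W_r)$ as commutative algebras in $\DM(k,\Z_{(p)})$.
\end{pr}

\begin{proof}
It suffices to treat the Nisnevich topology, since we can then sheafify. We have
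\begin{equation}\label{vanish}
H^i(k,\Z_{(p)}(j))=0\qquad\text{for all $i$ and all $j>0$}.
\end{equation}
Indeed, these groups vanish with rational coefficients by \cite{Qui}, and with $\Z/p$ coefficients by \cite{GL}.

Let $\mathcal{C}$ be the localizing subcategory generated by the $\one(-j)$ with $j\geq0$. Let $\mathcal{J}$ be the one generated by those with $j\geq2$. Then $\mathcal J$ is a tensor ideal of $\mathcal C$. So the localization $L$ of $\mathcal{C}$ which kills $\mathcal J$ induces a localization on commutative algebras \cite[Proposition 2.2.1.9]{HA}.

Let $Y$ be $X_S$ or $W_r$. By \eqref{split} and \eqref{vanish}, $C(Y)$ is $L$-local. The inclusion of $N$ extends to an algebra map $\Sym(N)\to C(Y)$ from the free commutative algebra, whose restriction to $\one\oplus N$ is an equivalence. The remaining summand $\bigoplus_{m\geq2}\Sym^m(N)$ lies in $\mathcal J$. Hence $C(Y)\simeq L\Sym(N)$ as commutative algebras, for both choices of $Y$.
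\end{proof}

\section{Desuspending $\Sigma(\proj^1_k-S)$}\label{desusp}

Choose the standard generators $x=x_1$ and $y=x_2$ of $\pi$ so that $x$, $y$ and $(xy)^{-1}$ generate inertia groups at $0$, $1$ and $\infty$. For $g\in G_k$, the element $g(xy)$ is conjugate to $(xy)^{\chi(g)}$, and
\begin{equation}\label{action}
g(x)=x^{\chi(g)},\qquad g(y)=\mathfrak{f}_g^{-1}y^{\chi(g)}\mathfrak{f}_g,\qquad \mathfrak{f}_g\in[\pi]_2 .
\end{equation}
See \cite[Proposition 1.6]{Ih94}. In characteristic $p\neq\ell$ the same statements follow by specialization \cite[XIII]{SGA1}. We identify the underlying groups of $\pi'$ and $\pi$. Then the action of $g$ on $\pi'$ is $\psi_{\chi(g)}$, where $\psi_q(x_i)=x_i^q$.

\subsection{A two-sided Jacobian}
In this subsection and the next, $E=\Z_\ell$. Write $R_n=R_n(\pi)$ and $R_\infty=\Z_\ell[[\pi]]$. Let $A_n$ be the abelianization of $R_n$, and denote the quotient map by a bar. Thus $A_\infty=\Z_\ell[[T_1,T_2]]$ with $T_i=\bar\xi_i$. For $w\in\pi$ and $q\in\Z_\ell$, put
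$$[q]_w=\sum_{j\geq1}\binom{q}{j}(\bar w-1)^{j-1},\qquad\text{so that}\qquad \bar w^{\,q}-1=[q]_w(\bar w-1).$$

Every $a\in R_n$ has unique expansions
$$a=\epsilon(a)+\sum_j(\partial_ja)\,\xi_j=\epsilon(a)+\sum_j\xi_j\,(\partial'_ja),$$
with $\epsilon(a)\in\Z_\ell$ and $\partial_ja,\partial'_ja\in R_{n-1}$. For an automorphism $\theta$ of $R_n$, assumed continuous and $I$-preserving if $n=\infty$, define
$$J(\theta)=\big(\overline{\partial_j\theta(\xi_i)}\big)_{i,j},\qquad J'(\theta)=\big(\overline{\partial'_j\theta(\xi_i)}\big)_{i,j},$$
and put $D(\theta)=\det J(\theta)\det J'(\theta)$. This is a unit of $A_{n-1}$, because its constant term is the square of the determinant of $\theta$ on $I/I^2$.

\begin{lm}\label{cocycle}
We have $D(\theta\eta)=D(\theta)\cdot\theta(D(\eta))$. Moreover $D(c_u)=1$ for every unit $u$, and $D(\psi_q)=[q]_x^2[q]_y^2$.
\end{lm}

\begin{proof}
Applying $\theta$ to the expansions of $\eta(\xi_i)$ gives $J(\theta\eta)=\theta(J(\eta))J(\theta)$, and likewise for $J'$. This proves the first formula. The last holds because $J(\psi_q)=J'(\psi_q)$ is diagonal with entries $[q]_x$ and $[q]_y$.

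For the second, we may assume $\epsilon(u)=1$. The rule $\partial_j(ab)=a\,\partial_jb+\epsilon(b)\partial_ja$ gives
$$J(c_u)_{ij}=\bar u\,\delta_{ij}-T_i\,\overline{\partial_ju}.$$
Since $\sum_iT_i\overline{\partial_iu}=\bar u-1$, we get $\det J(c_u)=\bar u^2-\bar u(\bar u-1)=\bar u$. The anti-automorphism $a\mapsto a^*$ fixing the $\xi_i$ exchanges left and right derivatives, and is the identity on the abelianization. So $J'(c_u)=J(c_{(u^*)^{-1}})$, which has determinant $\bar u^{-1}$.
\end{proof}

\begin{lm}\label{reflection}
Let $q\in\Z_\ell^\times$. Let $\phi$ be an automorphism of $\pi$ which sends each of $x$, $y$ and $xy$ to a conjugate of its $q$th power. Then
$$D(\phi)=q\,[q]_x[q]_y[q]_{xy}.$$
\end{lm}

\begin{proof}
By Lemma \ref{cocycle}, we may compose with an inner automorphism and assume $\phi(xy)=(xy)^q$. Write $J$ and $J'$ for the two Jacobians of $\phi$, and put $\tilde T_i=[q]_{x_i}T_i$. Over the fraction field of $A_\infty$, set
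$$m(t;\beta,\gamma)=\begin{pmatrix}0&\beta&\beta\gamma/t\\0&t&\gamma\\0&0&0\end{pmatrix},\qquad
\Omega(t_1,t_2)=\begin{pmatrix}1/t_1&1\\0&1/t_2\end{pmatrix}.$$
The matrix $m=m(t;\beta,\gamma)$ has rank one and satisfies $m^2=tm$. Call the $(1,3)$ entry of a matrix its corner. Direct multiplication shows that the corner of
$$(1+m(t_1;\beta_1,\gamma_1))(1+m(t_2;\beta_2,\gamma_2))$$
is $\beta^{\tr}\Omega(t_1,t_2)\gamma$, where $\beta$ and $\gamma$ are now column vectors.

Fix column vectors $b,c\in A_\infty^2$ and put $m_i=m(T_i;b_i,c_i)$. A word of length $j\geq2$ in the $m_i$ has entries in $(T_1,T_2)^{j-2}$. So $\xi_i\mapsto m_i$ defines a continuous matrix representation $\mu$ of $R_\infty$. For $a\in I$, the matrix $\mu(a)$ has zero first column and zero last row. Its entries in positions $(2,2)$, $(1,2)$ and $(2,3)$ are
$$\bar a,\qquad \sum_jb_j\overline{\partial'_ja},\qquad \sum_j\overline{\partial_ja}\,c_j .$$
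We compute the corner of $\mu(\phi(xy))=\mu(xy)^q$ in two ways.

First, $\mu(\phi(\xi_i))$ is conjugate to $(1+m_i)^q-1=[q]_{x_i}m_i$, so it has rank one. It therefore equals $m(\tilde T_i;(J'b)_i,(Jc)_i)$. Hence the corner of $\mu(\phi(x))\mu(\phi(y))$ is
$$b^{\tr}(J')^{\tr}\,\Omega(\tilde T_1,\tilde T_2)\,Jc.$$

Second, put
$$T_3=T_1+T_2+T_1T_2,\qquad v'=(1+T_2,\,1)^{\tr},\qquad v=(1,\,1+T_1)^{\tr},$$
and define $K_1=v'v^{\tr}/T_3$ and $K_2=\Omega(T_1,T_2)-K_1$. Then
$$\mu(xy)-1=m(T_3;b^{\tr}v',v^{\tr}c)+(b^{\tr}K_2c)\,e_{13},$$
where $e_{13}$ is the matrix unit. It annihilates both summands on either side. By the binomial series, the corner of $\mu(xy)^q$ is thus $b^{\tr}([q]_{xy}K_1+qK_2)c$.

Since $b$ and $c$ are arbitrary,
\begin{equation}\label{unitary}
(J')^{\tr}\,\Omega(\tilde T_1,\tilde T_2)\,J=[q]_{xy}K_1+qK_2 .
\end{equation}
The matrix $K_1$ has rank one. The matrix $K_2$ is also singular, because $\Omega(T_1,T_2)$ and $K_1$ both send $(T_1,T_2)^{\tr}$ to $v'$. For singular $2\times2$ matrices, $\det(\alpha_1K_1+\alpha_2K_2)=\alpha_1\alpha_2\det(K_1+K_2)$. Taking determinants in \eqref{unitary} therefore gives
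$$\frac{D(\phi)}{\tilde T_1\tilde T_2}=\frac{q\,[q]_{xy}}{T_1T_2},$$
as required.
\end{proof}

\subsection{The integral obstruction}

\begin{pr}\label{integral}
Let $F$ be a field in which $\ell$ is invertible and such that $\chi(G_F)$ is infinite. Let $E=\Z_\ell$ and $n=\max(3,\ell)$. Then there is no outer $G_F$-equivariant isomorphism $R_n(\pi')\to R_n(\pi)$.
\end{pr}

\begin{proof}
Choose $g\in G_F$ such that $q=\chi(g)$ is not a root of unity, and let $\phi$ be its action on $\pi$. Suppose that an automorphism $\theta$ of $R_n$ and a unit $u$ satisfy
\begin{equation}\label{conj}
\theta\psi_q=c_u\phi\,\theta .
\end{equation}
We work in
$$A_{n-1}\subset A_{n-1}\otimes\Q=\Q_\ell[s_1,s_2]/(s_1,s_2)^n,\qquad s_i=\log(1+T_i).$$
On this ring $\psi_q$ and $\phi$ induce the same automorphism $\sigma$, which multiplies forms of degree $d$ by $q^d$. These eigenvalues are distinct, and $\theta$ commutes with $\sigma$ by \eqref{conj}. So $\lambda_i=\theta(s_i)$ is a linear form in $s_1,s_2$. The matrix of $\lambda_1,\lambda_2$ is that of $\theta$ on $I/I^2$, so it lies in $\mathrm{GL}_2(\Z_\ell)$.

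Put $h(s)=(e^s-1)/s$ and
$$U=h(s_1)h(s_2)h(s_1+s_2),\qquad V=h(\lambda_1)^2h(\lambda_2)^2 .$$
If $\bar w=e^s$, then $[q]_w=q\,h(qs)/h(s)$. So Lemmas \ref{cocycle} and \ref{reflection} give
$$D(\phi)=q^4\,\sigma(U)/U,\qquad\theta(D(\psi_q))=q^4\,\sigma(V)/V .$$
Applying $D$ to \eqref{conj} gives $D(\theta)\,\theta(D(\psi_q))=D(\phi)\,\sigma(D(\theta))$. This says that $D(\theta)U/V$ is fixed by $\sigma$, so it is a constant. That constant is the constant term of the unit $D(\theta)$. We conclude that
\begin{equation}\label{integrality}
U/V\in A_{n-1}.
\end{equation}

We show that \eqref{integrality} is impossible. From $\log h(s)=s/2+\sum_{d\geq2}B_ds^d/(d\cdot d!)$ we get
$$\log(U/V)=(s_1+s_2-\lambda_1-\lambda_2)+\sum_{d=2}^{n-1}\frac{B_d}{d\cdot d!}\,P_d,$$
where
$$P_d=s_1^d+s_2^d+(s_1+s_2)^d-2\lambda_1^d-2\lambda_2^d .$$

Suppose $\ell$ is odd, so that $n=\ell$. The logarithm and exponential series are $\ell$-integral in degrees below $\ell$. So $A_{n-1}=\Z_\ell[s_1,s_2]/(s_1,s_2)^\ell$, and \eqref{integrality} implies that $\log(U/V)$ lies in this ring. By the von Staudt--Clausen theorem, $B_{\ell-1}$ has $\ell$-adic valuation $-1$. Hence $P_{\ell-1}\equiv0\pmod\ell$. Now evaluate at $s_1=s_2=1$. The first three terms of $P_{\ell-1}$ contribute $3$ modulo $\ell$. The values of $\lambda_1$ and $\lambda_2$ are not both zero modulo $\ell$, so the last two terms contribute $-2$ or $-4$. Thus $P_{\ell-1}(1,1)\equiv\pm1$, a contradiction.

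Suppose $\ell=2$, so that $n=3$. The exponential of the linear term of $\log(U/V)$ has the form $\bar x^a\bar y^b$ with $a,b\in\Z_2$, and this is a unit of $A_2$. So \eqref{integrality} implies that $1+P_2/24\in A_2$. In degree $2$, monomials in the $s_i$ agree with the corresponding monomials in the $T_i$. Thus $P_2/24$ has coefficients in $\Z_2$. But the coefficient of $s_1s_2$ in $P_2$ is $2$ modulo $4$, a contradiction.
\end{proof}

\subsection{The rational obstruction}
In characteristic zero we use the following known theorem. Let $\ell$ be odd. On the absolute Galois group of $\Q(\mu_{\ell^\infty})$, the element $\mathfrak f_g$ lies in $[\pi]_3$, and $g\mapsto\mathfrak f_g$ defines a \emph{nonzero} homomorphism to $[\pi]_3/[\pi]_4\cong\Z_\ell^2$. Its coordinates are nonzero multiples of Soul\'e's character of weight $3$ \cite[\S6]{Ih91}, which is nonzero by \cite{Sou}. This input is needed for Theorem \ref{B}, but not for Theorems \ref{A} and \ref{C}.

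\begin{pr}\label{rational}
Let $F$ be finitely generated over $\Q$, let $\ell$ be odd, and let $E=\Q_\ell$. Then there is no outer $G_F$-equivariant isomorphism $R_4(\pi')\to R_4(\pi)$.
\end{pr}

\begin{proof}
The image of $G_F$ in $G_\Q$ is open and $\Z_\ell^2$ is torsion free. So there is $g\in G_F$ with $\chi(g)=1$ and $\mathfrak f_g\notin[\pi]_4$. This element acts trivially on $\pi'$. If the isomorphism existed, $g$ would act on $R_4(\pi)$ as $c_u$ for some $u$ with $\epsilon(u)=1$.

By \eqref{action}, $u$ then commutes with $\xi_1$, and $\mathfrak f_gu$ commutes with $\xi_2$. A homogeneous element of the free algebra which commutes with $\xi_i$ is a multiple of a power of $\xi_i$. So, modulo $I^4$, $u$ is a polynomial in $\xi_1$ and $\mathfrak f_gu$ is a polynomial in $\xi_2$. These two elements have the same abelianization, because $\mathfrak f_g\in[\pi]_2$. Hence both polynomials equal $1$, and $\mathfrak f_g\equiv1\pmod{I^4}$. By the Magnus--Witt theorem, $\mathfrak f_g\in[\pi]_4$, a contradiction.
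\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose $\chi(G_k)$ is infinite and $n=\max(3,\ell)$. A homomorphism as in (1) between the class $n$ quotients restricts to an isomorphism $\pi'/[\pi']_{n+1}\to\pi/[\pi]_{n+1}$. Indeed, it is surjective by the Frattini argument, and finitely generated profinite groups are Hopfian. This isomorphism respects the Galois actions up to inner automorphisms. Since $R_n(\pi)$ depends only on $\pi/[\pi]_{n+1}$, this contradicts Proposition \ref{integral}.

$(1)\Rightarrow(3)$. By the previous paragraph, $\chi(G_k)$ is finite. The homomorphism restricts to an isomorphism $\pi'\to\pi$ which identifies the outer actions. The action on $\pi'$ factors through $\chi$, so (3) holds.

$(3)\Rightarrow(2)$. We use the fact that a basis element of a free pro-$\ell$ group topologically generates its own centralizer. Let $\Delta$ be the image of $G_k$ in $\Aut(\pi)$. If $g$ acts by an inner automorphism $c_u$, then $\chi(g)=1$. By \eqref{action}, $u$ is then a power of $x$ and $\mathfrak f_gu$ is a power of $y$. Abelianizing gives $u=1$. So $\Delta$ injects into $\Out(\pi)$, and is finite.

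The kernel $\mathrm{IA}$ of $\Aut(\pi)\to\Aut(\pi^{\ab})$ is a torsion-free pro-$\ell$ group, because it has a separated filtration whose quotients embed in the groups $\Hom(\pi^{\ab},[\pi]_j/[\pi]_{j+1})$. Hence $\chi$ embeds $\Delta$ in the roots of unity of $\Z_\ell$.

If $\ell$ is odd, then $\Delta$ has order prime to $\ell$. The groups $\Delta$ and $\{\psi_{\chi(g)}:g\in G_k\}$ are both complements to $\mathrm{IA}$ in $\mathrm{IA}\cdot\Delta$. By the profinite Schur--Zassenhaus theorem, they are conjugate by an element of $\mathrm{IA}$. This element is the required isomorphism.

If $\ell=2$, we may assume $\Delta=\{1,\tau\}$, with $\tau(x)=x^{-1}$ and $\tau(y)=\mathfrak f^{-1}y^{-1}\mathfrak f$. The relation $\tau^2(y)=y$ says that $\mathfrak f\,\tau(\mathfrak f)$ centralizes $y$. This element also lies in $[\pi]_2$, so it is trivial. Therefore $\tau(y\mathfrak f)=(y\mathfrak f)^{-1}$, and $x\mapsto x$, $y\mapsto y\mathfrak f$ is the required isomorphism.

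The implication $(2)\Rightarrow(1)$ is immediate.

It remains to show that $n$ cannot be lowered. By \eqref{action}, the identity is equivariant on the class $2$ quotients, which settles $\ell=2$. For odd $\ell$, take $k=\F_p$, where the prime $p$ is a primitive root modulo $\ell$. Let $\phi$ be the Frobenius, so that $\phi(x)=x^p$. Suppose $y'\in y[\pi]_2$ satisfies $\phi(y')=(y')^pc$ with $c\in[\pi]_j$ and $2\leq j\leq\ell-1$. For $d\in[\pi]_j$,
$$\phi(y'd)\equiv(y'd)^p\,c\,d^{\,p^j-p}\pmod{[\pi]_{j+1}}.$$
As $p^j-p$ is an $\ell$-adic unit, we can choose $d$ to cancel $c$. Starting from $y'=y$, we arrive at $y'$ with $\phi(y')\equiv(y')^p$ modulo $[\pi]_\ell$. Then $x\mapsto x$, $y\mapsto y'$ is an equivariant isomorphism of the class $\ell-1$ quotients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If (3) holds, then $S$ is defined over a finite subfield of $k$. So (2) follows from Proposition \ref{formal} by enlarging the field and the coefficients. Clearly (2) implies (1).

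Assume (1). If $k$ has characteristic zero, extend the coefficients to $\Q$. Proposition \ref{bridge}, with $\ell=3$ and $n=4$, then contradicts Proposition \ref{rational}. So $k$ has characteristic $p>0$.

Suppose $\Lambda$ does not contain $\Z_{(p)}$. Then $\Lambda\subset\Z_{(\ell)}$ for some prime $\ell\neq p$. Extend the coefficients to $\Z_{(\ell)}$, and apply Proposition \ref{bridge} with $n=\max(3,\ell)$. The resulting field $F$ is finitely generated, so $\chi(G_F)$ is infinite. This contradicts Proposition \ref{integral}.

Finally, the $a_i$ are algebraic over $\F_p$ by Proposition \ref{cup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For a map $\alpha$ of motivic spaces, the cofiber of $M(\Sigma^m\alpha)$ is the $m$-fold shift of the cofiber of $M(\alpha)$. So if $\Sigma^m\alpha$ is an equivalence, then $C(\alpha)$ is an equivalence of algebras in $\DM(k,\Z)$. A zigzag as in the statement would therefore give $C(X_S)\simeq C(W_r)$ as algebras in $\DM(k,\Z)$. Choose a prime $\ell$ invertible in $k$ and extend the coefficients to $\Z_{(\ell)}$. With $n=\max(3,\ell)$, Proposition \ref{bridge} contradicts Proposition \ref{integral}.
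\end{proof}

\end{document}
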